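\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{aprime}{Assumption (A')}
\newtheorem*{hyph}{Assumption (H)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the exponential convergence to the $Q$-process for Markov processes with moving boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O\c{c}afrain proved that, under a Champagnat--Villemonais condition, a Markov process conditioned to avoid a moving boundary converges exponentially fast to its $Q$-process. We derive this theorem from a one-step minorization and the Cauchy--Schwarz inequality in $\R^2$. The proof needs no mixing theorem and no harmonic function, and its prefactor does not depend on the constants of the assumption. We also obtain short proofs of his results on periodic and converging boundaries, the latter with no condition on the speed of the boundary.
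\end{abstract}

\tableofcontents

\section{Introduction}

Let $I$ be $\Z_+$ or $\R_+$, and consider a time-homogeneous Markov process $(X_t)_{t\in I}$ with values in a metric space $E$. We write $\P_{s,x}$ for its law when it starts from $x$ at time $s$, and $\P_{s,\mu}=\int\P_{s,x}\,\mu(dx)$. The trajectory $X_{[s,t]}$ generates a $\sigma$-field $\cF_{s,t}$, and $\cM_1(F)$ is the set of probability measures on $F$.

A \emph{moving boundary} is a family $(A_t)_{t\in I}$ of measurable subsets of $E$. We put $E_t:=E\setminus A_t$. Under $\P_{s,\mu}$, the process is absorbed at
\[
\tau_A:=\inf\{t\ge s: X_t\in A_t\}.
\]
We assume that this is a stopping time, and that $\P_{s,x}(\tau_A>T)>0$ for $s\le T$ and $x\in E_s$. For $\mu\in\cM_1(E_s)$, the law conditioned on survival up to the \emph{horizon} $T$ is
\[
\P^T_{s,\mu}:=\P_{s,\mu}(\,\cdot\mid\tau_A>T).
\]

\begin{definition}
In the following, limits are taken in the weak sense.
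\begin{enumerate}[i)]
\item A \emph{$Q$-process} is a family of laws $(\Q_{s,x})_{s\in I,x\in E_s}$ such that $\P^T_{s,x}(X_{[s,t]}\in\cdot)$ tends to $\Q_{s,x}(X_{[s,t]}\in\cdot)$ as $T\to\infty$, whenever $s\le t$ and $x\in E_s$.
\item A \emph{quasi-limiting distribution} is a limit of $\P^t_{0,\mu}(X_t\in\cdot)$ as $t\to\infty$, for some $\mu$.
\item A \emph{quasi-ergodic distribution} is a limit of $\frac1t\int_0^t\P^t_{0,\mu}(X_s\in\cdot)\,ds$ as $t\to\infty$, for some $\mu$.
\end{enumerate}
\end{definition}
When time integrals appear, $X$ is supposed jointly measurable. If $I=\Z_+$, then $\int_0^t$ means $\sum_{s=0}^{t-1}$.

For a fixed boundary, Champagnat and Villemonais characterized uniform exponential convergence to a quasi-stationary distribution by two inequalities \cite{CV1}. They deduced uniform exponential convergence to the $Q$-process in \cite{CV3}, and they constructed time-inhomogeneous $Q$-processes in \cite{CV2}. Building on \cite{CV2}, O\c{c}afrain \cite{O} proved uniform exponential convergence to the $Q$-process for moving boundaries. This is the main result of his paper, and our aim is to give it a simpler proof.

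The proof in \cite{CV2,O} has four stages.
\begin{enumerate}
\item The process conditioned up to a fixed horizon is shown to forget its initial state, as in the stability theory of Feynman--Kac semigroups \cite{DG}.
\item A separate lower bound on normalized survival probabilities turns this additive estimate into an estimate on ratios $\P_{s,x}(\tau_A>T)/\P_{s,y}(\tau_A>T)$.
\item The limits of these ratios give a harmonic function, whose Doob transform is the $Q$-process.
\item The estimate is transferred to trajectories. This requires a uniform bound on a constant that depends on the starting point.
\end{enumerate}
The most economical treatment we know of the first two stages and of the harmonic function is that of Bansaye, Cloez and Gabriel \cite[Section 2]{BCG}, which follows the same plan.

We instead compare two horizons $T$ and $U$ directly. Let $a$ be the infimum, over the state, of the ratio of the two survival probabilities, and let $b$ be the infimum of the inverse ratio. Going back by one time step replaces $a$ and $b$ by at least $(1-c)a+c\rho$ and $(1-c)b+c/\rho$, where $c>0$ is a fixed constant and $\rho$ is unknown. The Cauchy--Schwarz inequality eliminates $\rho$ and shows that $1-\sqrt{ab}$ contracts by the factor $1-c$. This recursion can be started from the trivial bound $ab\ge0$, so no a priori estimate is needed. Moreover, $\sqrt{ab}$ controls the distance between the two conditioned laws of the whole trajectory. These laws therefore form a Cauchy family, and existence and rate are obtained together.

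Several ingredients are known. The minorization \eqref{minor} is the one used in \cite{CV1,CV2,BCG}, and following infima through a minorization is the classical argument of Markov and Doeblin. The quantity $-\log(ab)$ is Hilbert's projective distance. Birkhoff's contraction theorem \cite{B} does not apply here, because it requires a finite projective diameter, which our assumption does not provide. Bounded functions of Hilbert's distance were studied by Cohen and Fausti \cite{CF}, and Step~2 below is a direct proof, in our setting, of their bound on total variation. What we have not seen elsewhere is the recursion \eqref{CS} for $\sqrt{ab}$, which replaces the four stages above.

Section~\ref{results} states the results and Section~\ref{main} proves the main theorem. Section~\ref{behaviors} treats periodic and converging boundaries, and Section~\ref{examples} gives two examples.

\section{Assumptions and results}\label{results}

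We work under the hypothesis of \cite{O}.

\begin{aprime}
There are $t_0\in I\setminus\{0\}$, constants $c_1,c_2>0$ and measures $\nu_s\in\cM_1(E_s)$, $s\in I$, such that for all $s\le T$ and $x\in E_s$,
\begin{enumerate}[({A'}1)]
\item $\P_{s,x}(X_{s+t_0}\in\cdot\mid\tau_A>s+t_0)\ge c_1\nu_{s+t_0}$;
\item $\P_{s,\nu_s}(\tau_A>T)\ge c_2\,\P_{s,x}(\tau_A>T)$.
\end{enumerate}
\end{aprime}

Necessarily $c_1,c_2\le1$. We set, with $0^0=1$,
\[
c:=c_1c_2,\qquad \eps(r):=(1-c)^{\lfloor r/t_0\rfloor},\qquad\text{so that}\quad\int_0^\infty\eps(r)\,dr=\frac{t_0}{c}.
\]
As in \cite{O}, the total variation distance between probability measures is normalized by
\[
\|\mu-\pi\|_{TV}:=\sup_{|f|\le1}|\mu(f)-\pi(f)|=2\sup_B|\mu(B)-\pi(B)|.
\]

\begin{theorem}\label{thm-main}
Suppose that (A') holds.
\begin{enumerate}
\item A $Q$-process exists, it is Markovian, and for all $s\le t\le T$ and $x\in E_s$,
\begin{equation}\label{bound}
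\big\|\P^T_{s,x}(X_{[s,t]}\in\cdot)-\Q_{s,x}(X_{[s,t]}\in\cdot)\big\|_{TV}\le\frac{2\eps(T-t)}{2-\eps(T-t)}\le2\eps(T-t).
\end{equation}
In particular, the left-hand side is at most $Ce^{-\lambda(T-t)}$ with $C=2e$ and $\lambda=c/t_0$.
\item If $\frac1t\int_0^t\Q_{0,x}(X_s\in\cdot)\,ds$ converges weakly to the same probability measure $\beta$ for every $x\in E_0$, then so does $\frac1t\int_0^t\P^t_{0,\mu}(X_s\in\cdot)\,ds$ for every $\mu\in\cM_1(E_0)$.
\end{enumerate}
\end{theorem}

This is Theorem~1 of \cite{O}, together with its detailed form, Theorem~5 there, whose explicit bound is $c^{-3}\eps(T-t)$. For $T-t\ge t_0$ we have $\eps(T-t)\le1-c$, so the first bound in \eqref{bound} is at most $\frac{2}{1+c}\eps(T-t)\le c^{-3}\eps(T-t)$. For $T-t<t_0$, the bound $c^{-3}$ is trivially true for differences of probabilities of events, which is what the proof in \cite{O} estimates. It can fail for the norm $\|\cdot\|_{TV}$; see Section~\ref{three}.

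The next two theorems contain the other general results of \cite{O}. We write $\Q_{s,\mu}:=\int\Q_{s,x}\,\mu(dx)$.

\begin{theorem}\label{thm-per}
Suppose that (A') holds and that $A$ has period $\gamma\in I\setminus\{0\}$. The kernel $K(x,\cdot):=\Q_{0,x}(X_\gamma\in\cdot)$ has a unique invariant law $\beta_\gamma$, and for all $\mu\in\cM_1(E_0)$ and $t>0$,
\[
\Big\|\frac1t\int_0^t\P^t_{0,\mu}(X_s\in\cdot)\,ds-\frac1\gamma\int_0^\gamma\Q_{0,\beta_\gamma}(X_s\in\cdot)\,ds\Big\|_{TV}\le\frac{4t_0/c+2\gamma}{t}.
\]
\end{theorem}

When $A$ is non-increasing, let $\tau_{A_\infty}$ be the hitting time of $A_\infty:=\bigcap_tA_t$. The only further hypothesis we need is part (b) of Assumption $(H_{hom})$ of \cite{O}, at a single point.

\begin{hyph}
There is $x_0\in E_0$ such that, for each $t\in I$, $\P_{s,x_0}(\tau_A>s+t)$ tends to $\P_{0,x_0}(\tau_{A_\infty}>t)$ as $s\to\infty$.
\end{hyph}

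\begin{theorem}\label{thm-conv}
Suppose that $A$ is non-increasing and that (A') and (H) hold. Put $\pi_{L,R}:=\P_{0,x_0}(X_L\in\cdot\mid\tau_{A_\infty}>L+R)$. The limits $\alpha_\infty:=\lim_{L\to\infty}\pi_{L,0}$ and $\beta_\infty:=\lim_{L,R\to\infty}\pi_{L,R}$ exist, and for every $\mu\in\cM_1(E_0)$,
\[
\P^t_{0,\mu}(X_t\in\cdot)\underset{t\to\infty}{\longrightarrow}\alpha_\infty,\qquad
\frac1t\int_0^t\P^t_{0,\mu}(X_s\in\cdot)\,ds\underset{t\to\infty}{\longrightarrow}\beta_\infty .
\]
All these limits hold in total variation.
\end{theorem}

In \cite{O} it is also assumed that the process absorbed at $A_\infty$ converges uniformly and exponentially to a quasi-stationary distribution, which is then $\alpha_\infty$. Under that assumption, the $Q$-process associated with $A_\infty$ exists and its marginals converge to its unique invariant law \cite[Theorem 3.1]{CV1}. Letting $R\to\infty$ and then $L\to\infty$ identifies this law with $\beta_\infty$. Our limits are thus those of \cite{O}. The condition $(H'_\infty)$ imposed there on the speed of the boundary is not needed.

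\section{Convergence to the $Q$-process and quasi-ergodicity}\label{main}

For $s\le t$, $x\in E_s$ and $f$ bounded and measurable on $E_t$, let
\[
M_{s,t}f(x):=\E_{s,x}\big[f(X_t)\1_{\tau_A>t}\big],\qquad m_{s,t}(x):=\P_{s,x}(\tau_A>t)\in(0,1].
\]
The Markov property says that, for $s\le t\le T$, $B\in\cF_{s,t}$ and $B'\in\cF_{t,T}$,
\begin{equation}\label{markov}
\P_{s,\mu}(B\cap B',\,\tau_A>T)=\E_{s,\mu}\big[\1_B\1_{\tau_A>t}\,\P_{t,X_t}(B',\,\tau_A>T)\big].
\end{equation}
In particular $M_{s,t}M_{t,T}=M_{s,T}$ and $M_{s,t}m_{t,T}=m_{s,T}$. Assumption (A') enters only through the following lemma.

\begin{lemma}\label{lem}
Let $v=u+t_0\le T$ and let $h\ge0$ be bounded and measurable on $E_v$. Then
\[
\inf_{E_u}\frac{M_{u,v}h}{m_{u,T}}\ \ge\ (1-c)\inf_{E_v}\frac{h}{m_{v,T}}+c\,\frac{\nu_v(h)}{\nu_v(m_{v,T})}.
\]
\end{lemma}

\begin{proof}
For bounded $f\ge0$, (A'1) gives $M_{u,v}f\ge c_1\nu_v(f)\,m_{u,v}$. By (A'2), we have $c_2m_{u,T}=M_{u,v}(c_2m_{v,T})\le\nu_v(m_{v,T})\,m_{u,v}$. Hence
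\begin{equation}\label{minor}
M_{u,v}f\ge c\,\frac{\nu_v(f)}{\nu_v(m_{v,T})}\,m_{u,T}.
\end{equation}
Apply this to $f=h-a\,m_{v,T}$, where $a=\inf_{E_v}h/m_{v,T}$, and divide by $m_{u,T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $s\le t\le T\le U$ and $\mu\in\cM_1(E_s)$.

\medskip\noindent\emph{Step 1: Comparison of two horizons.}
For $u\le T$, put
\[
a_u:=\inf_{E_u}\frac{m_{u,U}}{m_{u,T}},\qquad b_u:=\inf_{E_u}\frac{m_{u,T}}{m_{u,U}}.
\]
Let $v=u+t_0\le T$ and $\rho:=\nu_v(m_{v,U})/\nu_v(m_{v,T})\in(0,\infty)$. Use Lemma~\ref{lem} with $h=m_{v,U}$, and then again with the roles of $T$ and $U$ exchanged:
\[
a_u\ge(1-c)a_v+c\rho,\qquad b_u\ge(1-c)b_v+c/\rho .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sqrt{a_ub_u}\ \ge\ (1-c)\sqrt{a_vb_v}+c .
\end{equation}
In other words, $1-\sqrt{a_ub_u}\le(1-c)(1-\sqrt{a_vb_v})$. Iterating $\lfloor(T-t)/t_0\rfloor$ times from $u=t$, and bounding the last factor by $1$, we get
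\begin{equation}\label{theta}
\sqrt{a_tb_t}\ \ge\ \theta:=1-\eps(T-t).
\end{equation}

\medskip\noindent\emph{Step 2: Comparison of the conditioned laws.}
Let $B\in\cF_{s,t}$, $p:=\P^T_{s,\mu}(B)$ and $q:=\P^U_{s,\mu}(B)$. Replacing $B$ by its complement if necessary, assume $d:=p-q\ge0$. By \eqref{markov} with $B'$ the sure event,
\[
\P_{s,\mu}(B,\tau_A>U)\ge a_t\,\P_{s,\mu}(B,\tau_A>T),\qquad
\P_{s,\mu}(B^c,\tau_A>T)\ge b_t\,\P_{s,\mu}(B^c,\tau_A>U).
\]
Multiplying these inequalities and dividing by $\P_{s,\mu}(\tau_A>T)\,\P_{s,\mu}(\tau_A>U)$ gives $q(1-p)\ge\theta^2p(1-q)$. Since $p+(1-q)=1+d$,
\[
d=p(1-q)-q(1-p)\le(1-\theta^2)\,p(1-q)\le(1-\theta^2)\frac{(1+d)^2}{4}.
\]
This rearranges to $\theta(1+d)\le1-d$, that is, $d\le(1-\theta)/(1+\theta)$. Therefore
\begin{equation}\label{cauchy}
\big\|\P^T_{s,\mu}(X_{[s,t]}\in\cdot)-\P^U_{s,\mu}(X_{[s,t]}\in\cdot)\big\|_{TV}\le\frac{2\eps(T-t)}{2-\eps(T-t)}.
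\end{equation}

\medskip\noindent\emph{Step 3: Passage to the limit.}
By \eqref{cauchy}, the measures $\P^T_{s,\mu}$ are Cauchy in total variation on each $\cF_{s,t}$. Call their limit $\P^\infty_{s,\mu}$, and set $\Q_{s,x}:=\P^\infty_{s,x}$. Letting $U\to\infty$ in \eqref{cauchy} proves \eqref{bound}. The values of $C$ and $\lambda$ come from $\eps(r)\le e^{1-cr/t_0}$.

It remains to check that these limits form a Markov process. For $B\in\cF_{s,t}$, $B'\in\cF_{t,u}$ and $T\ge u$, \eqref{markov} gives $\P^T_{s,\mu}(B\cap B')=\E^T_{s,\mu}[\1_B\P^T_{t,X_t}(B')]$. As \eqref{bound} is uniform in the starting point, we may let $T\to\infty$:
\begin{equation}\label{Qmarkov}
\P^\infty_{s,\mu}(B\cap B')=\E^\infty_{s,\mu}\big[\1_B\,\Q_{t,X_t}(B')\big].
\end{equation}
This is the Markov property. It shows in particular that the successive pieces $X_{(s+k,s+k+1]}$, $k\in\Z_+$, are generated by probability kernels. By the Ionescu Tulcea theorem \cite[Theorem 6.17]{K}, an initial law and a sequence of kernels on arbitrary measurable spaces define a law on the infinite product. So $\Q_{s,x}$ is a single probability measure on the space of infinite trajectories, and the first assertion is proved.

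\medskip\noindent\emph{Step 4: Time averages.}
Let $\mu\in\cM_1(E_0)$. Taking $s=t=0$ in \eqref{Qmarkov} gives $\P^\infty_{0,\mu}=\Q_{0,\tilde\mu}$, where $\tilde\mu:=\P^\infty_{0,\mu}(X_0\in\cdot)$. Integrating \eqref{cauchy} in time, with $U\to\infty$, yields
\begin{equation}\label{average}
\Big\|\frac1t\int_0^t\P^t_{0,\mu}(X_s\in\cdot)\,ds-\frac1t\int_0^t\Q_{0,\tilde\mu}(X_s\in\cdot)\,ds\Big\|_{TV}\le\frac2t\int_0^t\eps(t-s)\,ds\le\frac{2t_0}{ct}.
\end{equation}
Under the hypothesis of the second assertion, the average under $\Q_{0,\tilde\mu}$ converges weakly to $\beta$, by dominated convergence with respect to $\tilde\mu$. This concludes the proof.
\end{proof}

The two remarks below are not used in the rest of the paper.

\begin{remark}
The description of $\Q_{s,x}$ as a Doob transform \cite{CV2,O} also follows from \eqref{theta}. Fix $z\in E_0$ and put $\eta^T_t:=m_{t,T}/m_{0,T}(z)$. Applying $M_{0,t}$ to $a_tm_{t,T}\le m_{t,U}$ and to $b_tm_{t,U}\le m_{t,T}$ gives $a_t\le m_{0,U}(z)/m_{0,T}(z)\le1/b_t$. Hence $\theta^2\le\eta^U_t/\eta^T_t\le\theta^{-2}$ for $T\ge t+t_0$. So $\eta^T_t$ converges uniformly to a positive bounded function $\eta_t$, and \eqref{markov} yields
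\[
\Q_{s,x}(B)=\E_{s,x}\big[\1_B\1_{\tau_A>t}\,\eta_t(X_t)\big]/\eta_s(x),\qquad B\in\cF_{s,t}.
\]
\end{remark}

\begin{remark}
The constant may vary with time, and the minorizing measure may depend on a pair of states. Let $u<v$ and $d\in(0,1]$. Suppose that for all $x,y\in E_u$, some measure $w$ lies below both $\P^v_{u,x}(X_v\in\cdot)$ and $\P^v_{u,y}(X_v\in\cdot)$, and satisfies $w(m_{v,T})\ge d\sup m_{v,T}$ for all $T\ge v$. The proof of Lemma~\ref{lem}, with $w$ in place of $c_1\nu_v$, bounds $m_{u,U}(x)/m_{u,T}(x)$ and $m_{u,T}(y)/m_{u,U}(y)$ from below with the same $\rho$. Multiplying and taking the infimum over $x,y$ gives \eqref{CS} with $d$ in place of $c$. Thus the $Q$-process exists whenever such constants $d_k$, for consecutive time intervals covering $I$, satisfy $\prod_k(1-d_k)\to0$ from every starting index. In the criterion of \cite[Theorem 3.3]{CV2}, this product is divided by a further minorization coefficient.
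\end{remark}

\section{Periodic and converging boundaries}\label{behaviors}

Step~1 multiplied two instances of Lemma~\ref{lem}. Adding two instances gives the known forgetting of the initial condition \cite[Theorem 2.1]{CV2}, which we reprove for completeness.

\begin{proposition}\label{forget}
Under (A'), for $r\le s\le t\le T$, $\mu\in\cM_1(E_r)$ and $\pi\in\cM_1(E_s)$,
\[
\big\|\P^T_{r,\mu}(X_t\in\cdot)-\P^T_{s,\pi}(X_t\in\cdot)\big\|_{TV}\le2\eps(t-s).
\]
The same bound holds for $\Q_{r,\mu}$ and $\Q_{s,\pi}$.
\end{proposition}

\begin{proof}
Fix a measurable $D\subset E_t$. For $u\le t$, let $h_u:=M_{u,t}(\1_Dm_{t,T})$, and let $\ell_u$ and $\ell'_u$ be the infima on $E_u$ of $h_u/m_{u,T}$ and $1-h_u/m_{u,T}$. For $v=u+t_0\le t$, apply Lemma~\ref{lem} to $h_v$ and to $m_{v,T}-h_v$, and add:
\[
\ell_u+\ell'_u\ge(1-c)(\ell_v+\ell'_v)+c.
\]
Hence $1-\ell_s-\ell'_s\le\eps(t-s)$. Now integrate $\ell_sm_{s,T}\le h_s\le(1-\ell'_s)m_{s,T}$ against $\mu M_{r,s}$ and against $\pi$. This places both $\P^T_{r,\mu}(X_t\in D)$ and $\P^T_{s,\pi}(X_t\in D)$ in $[\ell_s,1-\ell'_s]$, which proves the first claim. For the second, let $T\to\infty$ with Dirac initial laws, then integrate.
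\end{proof}

\subsection{When $A$ is periodic}

\begin{proof}[Proof of Theorem~\ref{thm-per}]
The conditioned laws are invariant under a time shift by $\gamma$, and so is their limit $\Q$. With \eqref{Qmarkov}, this gives $\mu K^n=\Q_{0,\mu}(X_{n\gamma}\in\cdot)$. By Proposition~\ref{forget}, $\|\mu K^n-\pi K^n\|_{TV}\le2\eps(n\gamma)$ for all $\mu,\pi\in\cM_1(E_0)$. Taking $\pi=\mu K^j$ shows that $(\mu K^n)_n$ is Cauchy. Its limit $\beta_\gamma$ is invariant, and the same inequality gives uniqueness.

The map $s\mapsto p_s:=\Q_{0,\beta_\gamma}(X_s\in\cdot)$ is then $\gamma$-periodic, so its averages over $[0,t]$ and over $[0,\gamma]$ are within $2\gamma/t$ of each other. By Proposition~\ref{forget}, $\|\Q_{0,\tilde\mu}(X_s\in\cdot)-p_s\|_{TV}\le2\eps(s)$, and the average of this bound over $[0,t]$ is at most $2t_0/(ct)$. Adding these two errors to \eqref{average} gives the result.
\end{proof}

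\subsection{When $A$ is non-increasing}

We combine forgetting with an approximation on a time window of fixed length. This scheme is used for asymptotically homogeneous semigroups in \cite[Theorem 3.11]{BCG}, and with a single reference point in \cite{O2}.

\begin{proof}[Proof of Theorem~\ref{thm-conv}]
Fix $L,R\in I$, and note that $x_0\in E_s$ for every $s$. Under $\P_{s,x_0}$, the event $\{\tau_A>s+L+R\}$ is contained in $\{\tau_{A_\infty}>s+L+R\}$. By (H) and time-homogeneity, the ratio of their probabilities tends to $1$ as $s\to\infty$. For nested events $F\subset G$, one has $\|\P(\cdot\mid F)-\P(\cdot\mid G)\|_{TV}=2(1-\P(F)/\P(G))$. Therefore
\[
\big\|\P^{s+L+R}_{s,x_0}(X_{s+L}\in\cdot)-\pi_{L,R}\big\|_{TV}\underset{s\to\infty}{\longrightarrow}0 .
\]
Taking $s=t-L$ and using Proposition~\ref{forget}, we obtain
\begin{equation}\label{window}
\limsup_{t\to\infty}\big\|\P^{t+R}_{0,\mu}(X_t\in\cdot)-\pi_{L,R}\big\|_{TV}\le2\eps(L).
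\end{equation}
First let $R=0$. Since $L$ is arbitrary, $\P^t_{0,\mu}(X_t\in\cdot)$ is Cauchy as $t\to\infty$. Its limit is within $2\eps(L)$ of $\pi_{L,0}$ for every $L$, so it equals $\lim_L\pi_{L,0}=\alpha_\infty$.

Next, \eqref{window} and \eqref{cauchy} give
\[
\limsup_{t\to\infty}\big\|\Q_{0,\tilde\mu}(X_t\in\cdot)-\pi_{L,R}\big\|_{TV}\le2\eps(L)+2\eps(R).
\]
By the same argument, $\Q_{0,\tilde\mu}(X_t\in\cdot)$ converges to $\lim_{L,R}\pi_{L,R}=\beta_\infty$. So do its time averages, and \eqref{average} completes the proof.
\end{proof}

\section{Examples}\label{examples}

\subsection{Continuous paths}

Suppose that $X$ has continuous paths and that the sets $A_t$ are closed and non-increasing. Then (H) always holds. Indeed, consider a path with $\tau_{A_\infty}>t$ and choose $t'\in(t,\tau_{A_\infty})$. The compact set $\{X_u:0\le u\le t'\}$ does not meet $\bigcap_sA_s$, so it does not meet $A_s$ for large $s$. For such $s$, the path survives the shifted boundary $(A_{s+u})_{u\ge0}$ beyond time $t$. The converse inclusion of events is clear, and (H) follows by dominated convergence.

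In particular, Theorem~\ref{thm-conv} applies to any one-dimensional diffusion absorbed below a decreasing function for which (A') holds, however slowly that function converges. Sufficient conditions for (A') are given in \cite[Section 5]{O}; we do not revisit them.

\subsection{A chain with three living states}\label{three}

This example concerns the range $T-t<t_0$ in \eqref{bound}. Let $\kappa\in(0,1)$, $I=\Z_+$, $E=\{x,y,o,\partial\}$ and $A_t=\{\partial\}$. Take the transition probabilities
\[
P(x,y)=\frac{1-\kappa}2,\qquad P(x,o)=\frac\kappa2,\qquad P(y,o)=\frac{\kappa^2}2,\qquad P(o,o)=\frac12,
\]
with all remaining mass sent to $\partial$. A chain that survives two steps is at $o$, and no state has a one-step survival probability above $1/2$. So (A') holds with $t_0=2$, $\nu_s=\delta_o$ and $c_1=c_2=1$, and hence with any smaller constants. On the other hand,
\[
\P^1_{0,x}(X_1=o)=\kappa,\qquad\Q_{0,x}(X_1=o)=\frac1{1+\kappa(1-\kappa)} .
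\]
For $s=0$ and $t=T=1$, the left-hand side of \eqref{bound} thus tends to $2$ as $\kappa\to0$. Whatever the value of $c$, the bound $2$ that \eqref{bound} gives for $T-t<t_0$ cannot be lowered.

\end{document}
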